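\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Lc{\mathcal L}
\def\Rc{\mathcal R}
\def\Sc{\mathcal S}
\def\Gc{\mathcal G}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{A necessary and sufficient condition for the density of the control
process of quadratic BSDEs in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the control process $Z$ of a Markovian quadratic BSDE, driven
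by a $d$-dimensional Brownian motion, has a density on $\R^d$. For piecewise
analytic generators $h(t,z)$, this happens at every time if and only if the
terminal function has a constant derivative in no direction. No sign, convexity
or continuity is required of the terminal function. A condition on its behaviour
at infinity is used for $d\ge3$, except for linear and entropic generators. For
analytic generators depending on all the variables, the law of $Z_t$ is
absolutely continuous on its affine hull, and the same non-degeneracy gives a
density at all but finitely many times. An example shows that the condition at
infinity cannot be removed in this generality.
\end{abstract}

\noindent\textit{Key words:} BSDEs; Density analysis; Quadratic growth; Vanishing
Hessian; Unique continuation.

\noindent\textit{AMS 2020 subject classification:} Primary: 60H10; Secondary:
35K58, 35B60, 53A07.

\tableofcontents

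\section{Introduction}

A Markovian backward stochastic differential equation (BSDE) asks for adapted
processes $(Y,Z)$, with values in $\R\times\R^d$, such that
\begin{equation}\label{bsde}
Y_t=g(W_T)+\int_t^Th(s,W_s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s,\qquad t\in[0,T],
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. In problems of control and
hedging, $Y$ is the value and the vector $Z$ determines the optimal action. This
paper asks when the law of $Z_t$, at a given time $t\in(0,T)$, has a density on
$\R^d$. One has $Y_t=u(t,W_t)$ and $Z_t=\nabla u(t,W_t)$, where $u$ solves a
semilinear parabolic equation. The question is therefore whether
$\det D^2u(t,\cdot)\neq0$ almost everywhere.

\medskip
Two explicit equations, both with $h=0$, show where the difficulty lies. Take
first $d=2$ and the digital payoff $g(x)=\mathbf 1_{\{x_1>0,\,x_2>0\}}$. Let $N$
be the standard normal distribution function. When $T-t=1$ we have
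$u(t,x)=N(x_1)N(x_2)$, and $\det D^2u$ has the sign of
\begin{equation}\label{digital}
x_1x_2N(x_1)N(x_2)-N'(x_1)N'(x_2).
\end{equation}
This function vanishes on a null set only, so $Z_t$ has a density. But it takes
both signs, so no positivity argument can prove this. The terminal Hessian is of
no help either, as it is zero almost everywhere. Take next $d=3$ and
\begin{equation}\label{sack}
g(x)=x_1\cos x_3+x_2\sin x_3,\qquad\text{so that}\qquad
(Z^1_t,Z^2_t)=e^{-(T-t)/2}(\cos W^3_t,\sin W^3_t).
\end{equation}
Here $g$ is entire and grows linearly, and every non-trivial linear combination
of the coordinates of $Z_t$ has a density. Yet the law of $Z_t$ lives on a curved
surface at all times. The joint law thus raises a problem which is invisible in
its one-dimensional marginals.

\medskip
The study of densities for BSDEs began with Antonelli and Kohatsu-Higa \cite{AK},
who treated $Y$. Aboura and Bourguin \cite{AB} obtained a density for $Z$ when
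the generator is linear in $z$. Mastrolia, Possama\"i and R\'eveillac \cite{MPR},
whose paper is our starting point, reached Lipschitz and quadratic generators.
Their results on $Z$ are sufficient conditions, for $d=1$, which force the second
Malliavin derivative of $Y$ to keep a sign. Arguments of this type were extended
to non-Markovian equations \cite{M}, to coupled systems \cite{OS,LM}, and to the
individual components of a multidimensional $Y$ \cite{CS}.

Sign conditions were recently removed for the scalar $Y$ by Bourguin and Schwarz
\cite{BS}. They use unique continuation and backward uniqueness, as Escauriaza,
Schwarz and Xing \cite{ESX} had done to show that $Z$ does not vanish. These
tools apply to solutions of a linear parabolic inequality, and no such inequality
is available for $\det D^2u$. Determinants do appear in the theory of
endogenously complete markets \cite{AR,KP}. There the equations are linear, full
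rank is assumed at the terminal time, and analyticity in time carries it to
almost every earlier time. We know of no earlier criterion for the joint law of
$Z_t$ in a nonlinear BSDE with $d\geq2$.

\medskip
We call $g$ \emph{degenerate} if $\partial_eg=c$ in the sense of distributions
for some $e\in\R^d\setminus\{0\}$ and $c\in\R$. If $h=h(t,z)$, this forces
$e\cdot Z_t=c$. Our main result, Theorem \ref{main}, says that there is no other
obstruction: for \emph{every} $t\in(0,T)$,
\begin{equation}\label{iff}
Z_t\text{ has a density on }\R^d\quad\Longleftrightarrow\quad
g\text{ is not degenerate.}
\end{equation}
In this statement $g$ is the sum of a bounded Borel function and a Lipschitz
function, which excludes \eqref{sack}. The generator has quadratic growth and is
analytic in $z$ away from countably many hyperplanes. For $d\geq3$ we also ask
that $g$ have countably many asymptotic profiles, up to translation. This holds
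for piecewise affine payoffs, for periodic ones, and for the usual bounded
basket, spread and rainbow options. It is not needed for linear or entropic
generators. For $d=1$ analyticity is not needed either (Proposition
\ref{marginal}).

In Section \ref{s:general} the generator may depend on $(t,x,y,z)$. If it is
analytic, and under the same condition at infinity, the law of $Z_t$ is
absolutely continuous on its affine hull (Theorem \ref{structure}). If moreover
$g$ is not degenerate, then $Z_t$ has a density at all but finitely many times
(Theorem \ref{finite}). Examples show that exceptional times occur, and that the
condition at infinity cannot be dropped in any of the dimensions where we impose
it. Section \ref{s:homog} proves \eqref{iff}. Section \ref{s:estimates} shows
that for analytic generators the density has finite entropy, although it is often
unbounded.

The proof is geometric. Where $D^2u$ has constant rank less than $d$, the
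gradient is constant along pieces of affine subspaces. This is classical, and it
underlies the cylinder theorem of Hartman and Nirenberg \cite{HN} and its complex
and affine versions \cite{Abe,AG}. In general these subspaces are not parallel.
This was found by Gordan and Noether \cite{GN} for polynomials, and the function
in \eqref{sack} is Sacksteder's example \cite{Sa}. We show that for a BSDE the
subspaces extend to infinity, even when the generator is only piecewise analytic.
If they are not parallel, the rank of the Hessian drops further at infinity. The
corresponding values of $Z_t$ are then critical values for one of the limiting
equations, and Sard's theorem shows that there are too few of them.

\medskip
The two applications which motivated \cite{MPR} can now be treated with several
sources of noise.
\begin{itemize}
\item[1.] In exponential utility maximization with a bounded claim $g(W_T)$, risk
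aversion $\alpha$ and constraint set $C\subset\R^d$, the generator is
\begin{equation}\label{him}
h(t,z)=\frac\alpha2\operatorname{dist}^2\Big(z+\frac{\theta_t}\alpha,C\Big)
-z\cdot\theta_t-\frac{|\theta_t|^2}{2\alpha},
\end{equation}
and the optimal strategy is the projection of $Z_t+\theta_t/\alpha$ on $C$
\cite{HIM}. Let $\theta$ be deterministic and continuous, let $C$ be a convex
polyhedron, and let $g$ be one of the payoffs above, not degenerate. Then $Z_t$
has a density for all $t\in(0,T)$. So the law of the optimal portfolio is
absolutely continuous on the relative interior of each face of $C$.
\item[2.] In risk-sensitive control of $dX=(b(t,X)+a_t)dt+dW$, with running cost
$f(t,x)+\frac12a\cdot Ka$, $K$ positive definite, and sensitivity $\kappa$, the
generator is $f+b\cdot z+\frac12z\cdot(\kappa I-K^{-1})z$. The optimal feedback
is $-K^{-1}\nabla u$. Suppose for instance that the data are periodic, that $b$
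and $f$ are analytic, and that $g$ is bounded and not degenerate. Then the
optimal control has a density at all but finitely many times.
\end{itemize}

\section{Preliminaries}

\subsection{General notations}

We fix $T>0$ and work with the augmented filtration $(\mathcal F_t)$ of $W$.
Lebesgue measure is $\lambda$. On an affine subspace, absolute continuity refers
to the Lebesgue measure of that subspace, which is a Dirac mass for a point. The
symbols $\nabla$, $D^2$ and $\Delta$ act on the space variable, and
$\Lc:=\partial_t+\frac12\Delta$. The space $W^{1,2}_q$ consists of the functions
having one time derivative and two space derivatives in $L^q$. We write
$f\in\mathcal W$ if $f\in W^{1,2}_q((0,T')\times B)$ for all $T'<T$, all balls
$B$ and all $q<\infty$. Constants $C$ and $c$ in estimates may change from line
to line.

\subsection{Elements of density analysis and unique continuation}

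Our criterion for absolute continuity is a consequence of the implicit function
theorem and of Fubini's theorem.

\begin{Lemma}\label{subm}
Let $v$ be a $C^1$ map from an open set $O\subset\R^d$ to an affine space $V$,
with rank $\dim V$ almost everywhere. The image by $v$ of an absolutely
continuous measure on $O$ is absolutely continuous on $V$.
\end{Lemma}

We also use two known properties of parabolic inequalities.

\begin{Theorem}[\cite{LiM,EFV}]\label{uc}
Let $w\in\mathcal W$. Assume that on each strip $[0,T']\times\R^d$, $T'<T$, the
function $w$ is bounded and $|\Lc w|\le C(|w|+|\nabla w|)$ a.e. Let $t\in[0,T)$.
\begin{itemize}
\item[\rm(i)] If $w(t,\cdot)\equiv0$, then $w\equiv0$ on $[t,T)\times\R^d$.
\item[\rm(ii)] Otherwise $w(t,\cdot)$ vanishes identically on no ball, and for
each $x_0$ there is $C$ such that, for all small $r$,
\[
\int_t^{t+4r^2}\!\!\int_{B(x_0,2r)}w^2\,dx\,ds\le Cr^2\int_{B(x_0,r)}w(t,x)^2\,dx .
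\]
\end{itemize}
\end{Theorem}

Part (i) is the backward uniqueness theorem of Lions and Malgrange, applied to
$e^{-\sqrt{1+|x|^2}}w$. This function is square integrable and satisfies an
inequality of the same form. Part (ii) is contained, after scaling, in
\cite[Theorems 2 and 3]{EFV}.

\subsection{The BSDE under consideration}

The following assumption is in force throughout the paper.
\begin{itemize}
\item[(Q)] The functions $g$ and $h$ are Borel, and there is $M>0$ such that, for
all values of the variables,
\begin{itemize}
\item[(i)] $|g(x)-g(x')|\le M(1+|x-x'|)$;
\item[(ii)] $|h(t,x,0,0)|\le M$, and $|h(t,x,y,z)-h(t,x',y',z')|$ is at most
\[
M(1+|z|^2)|x-x'|+M|y-y'|+M(1+|z|+|z'|)|z-z'|;
\]
\item[(iii)] either $|g|\le M$, or $h$ does not depend on $y$.
\end{itemize}
\end{itemize}
Let $\bar g$ be the convolution of $g$ with a fixed compactly supported
mollifier. By (i), the function $g-\bar g$ and all derivatives of $\bar g$ of
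positive order are bounded. A \emph{solution} of \eqref{bsde} is required to have
$Y-\bar g(W)$ bounded and $\E\int_0^T|Z_s|^2ds<\infty$. The next proposition
assembles standard facts.

\begin{Proposition}\label{markov}
Equation \eqref{bsde} has a unique solution, and there is a function $u$ on
$[0,T)\times\R^d$ with the following properties.
\begin{itemize}
\item[\rm(i)] The function $u-\bar g$ is bounded, $u$ and $\nabla u$ belong to
$\mathcal W$, and
\begin{equation}\label{pde}
\Lc u+h(t,x,u,\nabla u)=0\ \text{ a.e.},\qquad
u(t,\cdot)\to g\ \text{ in }L^1_{\rm loc}\text{ as }t\uparrow T.
\end{equation}
Moreover $Y_t=u(t,W_t)$, and $Z_t=\nabla u(t,W_t)$ holds $dt\otimes\P$-a.e.
\item[\rm(ii)] For $T'<T$, the functions $\nabla u$ and $D^2u$ are bounded and
uniformly H\"older continuous on $[0,T']\times\R^d$.
\item[\rm(iii)] Let $(g_j,h_j)$ satisfy {\rm(Q)} with a common constant. If
$g_j\to g$ a.e., and $h_j(s,\cdot)\to h(s,\cdot)$ pointwise for a.e.\ $s$, then
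$u_j(t,\cdot)\to u(t,\cdot)$ in $C^2_{\rm loc}$ for every $t<T$.
\end{itemize}
\end{Proposition}

\begin{proof}
The pair $(Y-\bar g(W),Z-\nabla\bar g(W))$ has to solve the BSDE with bounded
terminal function $g-\bar g$ and generator
$h(t,x,y+\bar g,z+\nabla\bar g)+\frac12\Delta\bar g$. These data satisfy (Q) with
a constant depending only on $M$ and $d$. So a solution exists \cite{Ko}, and the
BMO norm of $\int Z\cdot dW$ is bounded in terms of $M,d,T$ by the usual
exponential estimate (see \cite{HIM}).

Let $(Y',Z')$ be a solution for data $(g',h')$ with the same $M$. Then $Y'-Y$
solves a linear BSDE whose coefficients in $y$ and $z$ are bounded by $M$ and
$M(1+|Z|+|Z'|)$. Girsanov's theorem and the reverse H\"older inequality \cite{Ka}
give $m<\infty$ and $C$, depending only on $M,d,T$, such that
\[
|Y'_t-Y_t|^m\le C\,\E\Big[\Big(|g'-g|(W_T)
+\int_t^T|h'-h|(s,W_s,Y_s,Z_s)ds\Big)^m\Big|\mathcal F_t\Big].
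\]
This proves uniqueness. Let $u(t,x)$ be the value of $Y_t$ when $W$ is started
from $x$ at time $t$. The variable $\int_0^T|Z_s|^2ds$ has moments of all orders.
In the situation of (iii), dominated convergence therefore gives $u_j\to u$
pointwise and $Y^j_t\to Y_t$ in probability.

For the regularity we may assume that $g$ is bounded, by the reduction above. Let
$(g_j,h_j)$ be mollifications of $(g,h)$. The Cauchy problem with these data has
a bounded classical solution \cite[Theorem V.8.1]{LSU}, which is $u_j$ by It\^o's
formula. The $u_j$ are uniformly bounded. The interior gradient estimate
\cite[Theorem V.3.1]{LSU} then bounds $\nabla u_j$ on each strip
$[0,T']\times\R^d$ in terms of $M,d,T,T'$. Hence $\partial_iu_j$ solves there a
linear equation with uniformly bounded coefficients and source. Interior $L^q$
estimates bound it in $W^{1,2}_q((0,T')\times B(x,1))$, uniformly in $x$ and $j$.
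The embedding \cite[Lemma II.3.3]{LSU} gives (ii) for $u_j$, with constants
depending only on $M,d,T,T'$.

These bounds and the equation pass to the limit, and the It\^o--Krylov formula
identifies $Z$. The same bounds turn pointwise convergence into the convergence
claimed in (iii). Finally $\E|Y_t-g(W_T)|$ and $\E|g(W_t)-g(W_T)|$ tend to $0$ as
$t\uparrow T$, which gives the terminal condition in \eqref{pde}.
\end{proof}

We always take the version $Z_t:=\nabla u(t,W_t)$, which is continuous on
$[0,T)$.

\begin{Remark}\label{drift}
One may replace $W$ in the arguments of $g$ and $h$ by the solution of
$dX=b(t,X)dt+dW$, with $b$ bounded and Lipschitz in $x$. Then
$Z_t=\nabla u(t,X_t)$, where $u$ is associated with $(g,h+b\cdot z)$. The law of
$X_t$ is equivalent to $\lambda$. So the results of Sections \ref{s:general} and
\ref{s:homog} apply, with their assumptions placed on $(g,h+b\cdot z)$.
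\end{Remark}

\section{The general quadratic case}\label{s:general}

We first show that $u(t,\cdot)$ is analytic wherever its gradient avoids the
singularities of the generator. We then describe the law of $Z_t$, and test the
assumptions on examples.

\subsection{Generalities on piecewise analytic generators}

If $h$ depends on $y$, set $R_0:=1+\sup|u|<\infty$. Otherwise the conditions on
$y$ below are to be ignored.

\begin{Definition}
Let $t<T$. A point $p\in\R^d$ is \emph{regular at time $t$} if there is
$\varepsilon\in(0,T-t)$ such that, for all $s\in[t,t+\varepsilon]$, the function
$h(s,\cdot)$ has a holomorphic extension, bounded by $1/\varepsilon$, to
\[
\{(x,y,z)\in\C^{2d+1}:\ |\Im x|<\varepsilon,\ |\Re y|<R_0,\
|\Im y|<\varepsilon,\ |z-p|<\varepsilon\}.
\]
The open set of regular points is $\Rc_t$, and $\Sc_t:=\R^d\setminus\Rc_t$.
\end{Definition}

For a polynomial of degree two in $z$ whose coefficients are bounded Borel
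functions of time, $\Sc_t=\emptyset$. For $h=|z|$, $\Sc_t=\{0\}$. For
\eqref{him}, with $\theta$ continuous and $C$ a convex polyhedron or a lattice,
$\Sc_t$ lies in a countable union of affine hyperplanes.

\begin{Lemma}\label{analytic}
Let $t<T$ and let $K\subset\Rc_t$ be compact. There is $\delta>0$ such that,
whenever $\nabla u(t,x_0)\in K$, the function $a\mapsto u(t,x_0+a)-u(t,x_0)$ has
a holomorphic extension to $\{a\in\C^d:|a|<\delta\}$, bounded by $1/\delta$.
\end{Lemma}

\begin{proof}
We use Angenent's parameter method \cite{An}, in the localized form of
\cite{EPS}. All constants below are independent of $x_0$. By compactness, one
$\varepsilon$ serves for all $p\in K$. By Proposition \ref{markov}(ii) there is
$\varrho>0$, with $\varrho^2<\varepsilon$, such that
\[
|\nabla u-\nabla u(t,x_0)|<\varepsilon/2\quad\text{on }
Q:=(t,t+\varrho^2)\times B(x_0,\varrho).
\]
Let $\partial'Q$ be the part of $\partial Q$ where $s=t+\varrho^2$ or
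$|x-x_0|=\varrho$. Fix $q>d+2$, and let $E$ be the space of complex functions in
$W^{1,2}_q(Q)$ which vanish on $\partial'Q$. The norm of $E$ controls the uniform
norms of a function and of its gradient. Let $\chi$ be a translate of a fixed
smooth real function, with $\chi(t,x_0)=1$ and $\chi=0$ near $\partial'Q$.

For small $a\in\C^d$ and $f\in E$, put $\nabla_a:=(I+\nabla\chi\,a^\top)^{-1}\nabla$,
$F:=u+f$, and
\[
\mathcal N(a,f):=\partial_sF-(\partial_s\chi)\,a\cdot\nabla_aF
+\tfrac12\nabla_a\cdot\nabla_aF+h(s,x+\chi a,F,\nabla_aF).
\]
For small real $a$, set $u_a(s,x):=u(s,x+\chi(s,x)a)$. Then $u_a-u\in E$, and
$\mathcal N(a,u_a-u)=0$ by the chain rule and \eqref{pde}.

The functions $\partial_su$, $\nabla u$ and $D^2u$ are bounded. So $\mathcal N$
is a bounded holomorphic map from a ball of fixed radius in $\C^d\times E$ to
$L^q(Q)$. Its derivative in $f$ at the origin is $\Lc+h_z\cdot\nabla+h_y$, whose
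coefficients are real and uniformly bounded. This is an isomorphism from $E$ to
$L^q(Q)$ with uniformly bounded inverse \cite[Theorem IV.9.1]{LSU}. By Cauchy's
estimates and the implicit function theorem, there are $\delta,\delta'>0$ with
the following property. For $|a|<\delta$, the map $\mathcal N(a,\cdot)$ has
exactly one zero $f_a$ of norm at most $\delta'$. This zero has norm at most
$\delta'/2$ and is holomorphic in $a$.

On real vectors, $a\mapsto u_a-u$ is continuous with values in $E$ and vanishes
at $0$. By connectedness it equals $f_a$ for $|a|<\delta$. Evaluating at
$(t,x_0)$ gives $u(t,x_0+a)-u(t,x_0)=f_a(t,x_0)$, and we decrease $\delta$ if
necessary.
\end{proof}

\subsection{Structure of the law of the control variable $Z$}

We say that \textbf{Assumption (G)} holds if at least one of the following three
conditions does.
\begin{itemize}
\item[(G1)] \emph{Countably many profiles at infinity.} There is a countable
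family $\Gc$ of pairs satisfying (Q), with the following property. For each
$n\in\R^d\setminus\{0\}$ there are $(\tilde g,\tilde h)\in\Gc$, $a\in\R^d$, and
real sequences $(\tau_j)$, $(c_j)$ with $|\tau_j|\to\infty$, such that
\[
g(x+\tau_jn)-c_j\to\tilde g(x+a)\ \text{ a.e.},\qquad
h(s,x+\tau_jn,y,z)\to\tilde h(s,x+a,y,z)\ \text{ pointwise}.
\]
We require $c_j=0$ if $h$ depends on $y$.
\item[(G2)] \emph{Low dimension.} Either $d\le2$, or $d=3$ and $g$ is bounded.
\item[(G3)] \emph{Linear or entropic generator.}
$h=\frac\kappa2|z|^2+\beta(s)\cdot z+\gamma(s)$, with $\kappa\in\R$.
\end{itemize}

\begin{Remark}
Let $h$ be independent of $x$. Then (G1) holds in each of the following cases.
\begin{itemize}
\item $g$ has a finite limit at infinity.
\item $g$ is periodic, or uniformly almost periodic. One takes
$\Gc=\{(g,h)\}$. This also works when $g$ and $h$ are periodic in $x$ for a
common lattice.
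\item $g$ is affine on each cell of a finite arrangement of hyperplanes
$\{a_i\cdot x=b_i\}$, with jumps allowed. For a.e.\ $x$ and large $\tau$ we then
have $g(x+\tau n)=\tilde g(x)+c\tau$. The slope $c$ is independent of $x$ by
(Q)(i), and $\tilde g$ depends only on the signs of the $a_i\cdot n$.
\item $g$ is bounded, and equals an exponential sum $\sum_ic_ie^{a_i\cdot x}$ on
each region cut out by the signs of finitely many such sums. Then $g(x+\tau n)$
converges for a.e.\ $x$, and the limit depends only on how the finitely many
numbers $0$ and $a_i\cdot n$ are ordered. This covers basket puts, capped spread
options, worst-of puts and digital options on lognormal assets.
\end{itemize}
\end{Remark}

\begin{Theorem}\label{structure}
Let {\rm(Q)} and {\rm(G)} hold, and let $t\in(0,T)$.
\begin{itemize}
\item[\rm(i)] The restriction to $\Rc_t$ of the law of $Z_t$ is a countable sum
of measures, each absolutely continuous on an affine subspace of $\R^d$.
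\item[\rm(ii)] If $\Sc_t=\emptyset$, the law of $Z_t$ is absolutely continuous on
the affine hull of its support. In particular, $Z_t$ has a density on $\R^d$ if
and only if its covariance matrix is invertible.
\end{itemize}
\end{Theorem}

\begin{proof}
We omit $t$ from the arguments of $u$, and write $v:=\nabla u$ and
$\Gamma:=D^2u$. By Lemma \ref{analytic}, $u$ is analytic on the open set
$O:=v^{-1}(\Rc_t)$. Let $O'$ be the set of points of $O$ near which $\Gamma$ has
constant rank. On each component of $O$, the rank is maximal outside the zero set
of a non-zero analytic function. Hence $\lambda(O\setminus O')=0$.

Fix $x_0\in O'$ and let $r$ be the rank of $\Gamma(x_0)$. We claim that
\begin{equation}\label{claim}
v\text{ maps a neighbourhood of $x_0$ into an affine subspace of dimension }r.
\end{equation}
This is clear if $r=0$ or $r=d$, so let $0<r<d$.

\medskip\noindent\textbf{Step 1: Local form of the solution.}
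Choose orthonormal coordinates $x=(x',\nu)\in\R^r\times\R^{d-r}$ in which
$\ker\Gamma(x_0)=\{0\}\times\R^{d-r}$, and let $\pi x:=x'$. The map
$x\mapsto(\xi,\nu):=(\pi v(x),\nu)$ is an analytic diffeomorphism from a
neighbourhood of $x_0$ in $O'$ onto a product of balls $U\times U'$. The partial
Legendre transform $u^*(\xi,\nu):=\xi\cdot x'-u(x)$ satisfies
\[
x'=\nabla_\xi u^*,\qquad v(x)=(\xi,-\nabla_\nu u^*).
\]
Since $v$ has rank $r$, we get $D^2_\nu u^*=0$. Thus
$u^*=\phi(\xi)+\nu\cdot\psi(\xi)$, with $\phi$ and $\psi$ analytic on $U$. Put
\[
\psi_\nu:=\nu\cdot\psi,\qquad p(\xi):=(\xi,-\psi(\xi))\in\Rc_t,\qquad
\Phi(\xi,\nu):=(\nabla\phi(\xi)+\nabla\psi_\nu(\xi),\nu).
\]
On $U\times U'$ we have
\begin{align}
v(\Phi(\xi,\nu))&=p(\xi),\label{leaf}\\
u(\Phi(\xi,\nu))&=(\xi\cdot\nabla\phi-\phi)(\xi)
+(\xi\cdot\nabla\psi_\nu-\psi_\nu)(\xi).\label{leafu}
\end{align}
To prove \eqref{claim} we must show that $\psi$ is affine.

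\medskip\noindent\textbf{Step 2: The identities hold for all $\nu\in\R^{d-r}$.}
Let $G$ be the interior of the subset of $U\times\R^{d-r}$ on which \eqref{leaf}
holds. At a point $(\xi,\nu)$ of the relative closure of $G$, the identity holds
by continuity of $v$. Since $p(\xi)\in\Rc_t$, it follows that
$\Phi(\xi,\nu)\in O$. Both sides of \eqref{leaf} are then analytic on a ball
around $(\xi,\nu)$, and they agree on a non-empty open subset of that ball. So
$(\xi,\nu)\in G$. By connectedness $G=U\times\R^{d-r}$. In particular $u$ is
affine on each affine subspace $\Phi(\xi,\R^{d-r})$, so \eqref{leafu} extends too.

Fix $\xi\in U$ and $\nu\ne0$, and set
\[
P:=D^2\phi(\xi),\qquad B:=D^2\psi_\nu(\xi),\qquad x:=\Phi(\xi,0),\qquad
n:=(\nabla\psi_\nu(\xi),\nu).
\]
Then $\Phi(\xi,\tau\nu)=x+\tau n$. Differentiating \eqref{leaf} in $\xi$ gives
\begin{equation}\label{key}
\Gamma(x+\tau n)\,\pi^\top(P+\tau B)=Dp(\xi),\qquad\tau\in\R.
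\end{equation}
As $\pi Dp=I$, the matrix $P+\tau B$ is invertible for every real $\tau$. Its
inverse $\pi\Gamma(x+\tau n)\pi^\top$ is bounded in $\tau$, by Proposition
\ref{markov}(ii). If $\det(P+\tau B)$ does not depend on $\tau$, this inverse is
a bounded polynomial in $\tau$, hence a constant. Therefore
\begin{equation}\label{detconst}
\tau\mapsto\det(P+\tau B)\text{ is constant}\quad\Longrightarrow\quad B=0.
\end{equation}
We now prove that $B=0$ under each of (G1), (G2) and (G3).

\medskip\noindent\textbf{Step 3: The case (G1).}
For a pair in $\Gc$, let $\tilde v$ be the gradient at time $t$ of the associated
solution, and let $\tilde O$ be the largest open set on which $\tilde v$ is
$C^\infty$. By Sard's theorem the critical values of
$\pi\tilde v:\tilde O\to\R^r$ form a null set. Let $\mathcal Z\subset\R^r$ be the
union of these null sets over the countable family $\Gc$.

Suppose that $B\neq0$, and apply (G1) to the vector $n$. The solution associated
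with the translated data is $u(\cdot+\tau_jn)-c_j$. By Proposition
\ref{markov}(iii),
\[
v(\cdot+\tau_jn)\to\tilde v(\cdot+a)\quad\text{in }C^1_{\rm loc}.
\]
We have $v(x+\tau_jn)=p(\xi)$ for all $j$. Hence $\pi\tilde v(x+a)=\xi$. Lemma
\ref{analytic} with $K=\{p(\xi)\}$, together with Montel's theorem, also shows
that $\tilde v$ is analytic near $x+a$. So $x+a\in\tilde O$. Divide \eqref{key}
by $\tau=\tau_j$, let $j\to\infty$, and transpose. This gives
\[
B\,\pi D\tilde v(x+a)=0 .
\]
Since $B\neq0$, the linear map $\pi D\tilde v(x+a)$ is not onto, and so
$\xi\in\mathcal Z$. We have shown that the open set
$\{\xi\in U:D^2\psi_\nu(\xi)\ne0\}$ is contained in the null set $\mathcal Z$. It
is therefore empty.

\medskip\noindent\textbf{Step 4: The case (G2).}
The polynomial $\det(P+\tau B)$ has no real zero, and its degree is at most the
rank of $B$. By \eqref{detconst}, it suffices to see that this rank is at most
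one. That is clear if $r=1$. Otherwise $r=2$ and $u$ is bounded. The last term of
\eqref{leafu} is then linear and bounded in $\nu$, so
$\xi\cdot\nabla\psi_\nu=\psi_\nu$ on $U$. Differentiating gives
$D^2\psi_\nu(\xi)\xi=0$. Thus $\det D^2\psi_\nu$ vanishes on $U\setminus\{0\}$,
and on $U$ by continuity.

\medskip\noindent\textbf{Step 5: The case (G3).}
Let first $\kappa\neq0$. By the Cole--Hopf formula,
\[
F(x):=e^{\kappa u(x)}=e^{\kappa\int_t^T\gamma}\,
\E\Big[e^{\kappa g(x+\int_t^T\beta+W_{T-t})}\Big].
\]
This is the Gaussian convolution of a function of at most exponential growth, so
it extends to an entire function on $\C^d$. The map $v=\nabla F/(\kappa F)$
extends holomorphically to $\{F\ne0\}$. Let $\ell(\xi,\nu)$ be the right-hand
side of \eqref{leafu}. The identities
\[
F(\Phi(\xi,\nu))=e^{\kappa\ell(\xi,\nu)},\qquad
\nabla F(\Phi(\xi,\nu))=\kappa e^{\kappa\ell(\xi,\nu)}p(\xi)
\]
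hold for real $\nu$, and all their terms are entire in $\nu$. So they hold on
$U\times\C^{d-r}$. Consequently $F$ does not vanish on $\Phi(U\times\C^{d-r})$,
and \eqref{leaf} holds on $U\times\C^{d-r}$. If $\kappa=0$, then $u$ itself is
entire and \eqref{leaf} extends in the same way. In both cases \eqref{key} holds
for all $\tau\in\C$. The polynomial $\det(P+\tau B)$ has thus no complex zero, so
it is constant, and $B=0$ by \eqref{detconst}.

\medskip\noindent\textbf{Step 6: Conclusion.}
By \eqref{claim}, the set $O'$ is covered by countably many open sets, on each of
which $v$ is a submersion into an affine subspace. Since
$\lambda(O\setminus O')=0$, Lemma \ref{subm} gives (i).

If $\Sc_t=\emptyset$, then $v$ is analytic on $\R^d$. Take $x_0$ where the rank
is maximal, and let $V$ be the subspace in \eqref{claim}. By analyticity
$v(\R^d)\subset V$, and $v$ has rank $\dim V$ almost everywhere. Lemma \ref{subm}
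gives (ii).
\end{proof}

\subsection{Existence of a density for the control variable $Z$}

When the generator is also analytic in time, Theorem \ref{structure} leads to a
condition on the data alone.
\begin{itemize}
\item[(A)] For every $R>0$ there is $\varepsilon>0$ such that $h$ has a bounded
holomorphic extension to the complex $\varepsilon$-neighbourhood of
$[0,T]\times\R^d\times\{|y|+|z|\le R\}$.
\end{itemize}

\begin{Theorem}\label{finite}
Let {\rm(Q)}, {\rm(G)} and {\rm(A)} hold. If $g$ is not degenerate, then $Z_t$
has a density on $\R^d$ for all but finitely many $t\in(0,T)$.
\end{Theorem}

\begin{proof}
For $t\in[0,T)$, let $D(t)$ be the determinant of the covariance matrix of
$\nabla u(t,\cdot)$ under the standard Gaussian measure. It vanishes exactly when
$\nabla u(t,\cdot)$ takes its values in an affine hyperplane. By Theorem
\ref{structure}(ii), it suffices to show that $D$ has finitely many zeros.

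The zeros do not accumulate at $T$. Otherwise there would be $t_j\uparrow T$ and
unit vectors $e_j\to e$ with $\nabla\partial_{e_j}u(t_j,\cdot)=0$. Then
\eqref{pde} would give $\nabla\partial_eg=0$, and $g$ would be degenerate.

It remains to see that $D$ is analytic at each $t\in[0,T)$, where at $t=0$ we
mean that it extends analytically. Fix $T'\in(t,T)$ and put
$s_\mu:=T'-\mu(T'-s)$. For $F:=u+f$, let
\[
\mathcal N(\mu,f):=\partial_sF+\mu\big(\tfrac12\Delta F+h(s_\mu,x,F,\nabla F)\big).
\]
Here $f$ ranges over the functions of $C^{1+\alpha/2,2+\alpha}([t,T']\times\R^d)$
which vanish at $T'$, with $\alpha>0$ small. By (A) and Proposition
\ref{markov}(ii), $\mathcal N$ is holomorphic near $(1,0)$, with values in
$C^{\alpha/2,\alpha}$. Its derivative in $f$ is invertible by Schauder theory
\cite[Theorem IV.5.1]{LSU}. So it has a holomorphic branch of zeros $f_\mu$,
which are real for real $\mu$.

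For real $\mu$ near $1$, with $\mu\le1$ if $t=0$, the functions $u+f_\mu$ and
$(s,x)\mapsto u(s_\mu,x)$ solve the same Cauchy problem. Their gradients and
their difference are bounded, so they coincide by the maximum principle. Taking
$s=t$ shows that $\nabla u$ is an analytic function of time near $t$, with values
in the bounded continuous functions. Hence $D$ is analytic at $t$.
\end{proof}

\begin{Example}[Exceptional times occur]
Take $d=1$, $g(x)=\cos x$ and $h=-\frac12\cos x$. Then
$u=(2e^{-(T-t)/2}-1)\cos x$, and $Z_t=0$ when $T-t=2\log2$. The same phenomenon
for $Y$ was pointed out in \cite{MPR}.
\end{Example}

\begin{Example}[Assumption (G) cannot be removed]\label{enneper}
Let $d=3$, $\zeta:=x_1+ix_2$ and $m:=x_3+i$. The number $m^2-x_1^2-x_2^2$ never
lies in $[0,\infty)$. Let $R$ be its square root with $\Im R>0$. From
$\Re R\,\Im R=x_3$ we get $\Re(m\bar R)>0$. Hence
\[
|R|^4=(x_3^2-|\zeta|^2)^2+2|x|^2+1\geq1+|x|^2,\qquad
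|m+R|^2\ge|m|^2+|R|^2\ge\tfrac12(1+|x|^2).
\]
Moving $x$ by $a\in\C^3$, with $|a|\leq1$, changes $R^2$ by at most
$C|a|(1+|x|)$. So both lower bounds persist, up to a constant factor, on a strip
$\{|\Im x|<\varepsilon\}$. Thus $w:=-\zeta/(m+R)$ has a bounded holomorphic
extension to that strip. On $\R^3$ we have $\bar\zeta w=R-m$, and so
$\bar\zeta w^2+2mw+\zeta=0$. Define
\[
g:=\Re\big(\tfrac13\bar\zeta w^3+mw^2+\zeta w\big).
\]
The derivative of the bracket with respect to $w$ vanishes, which leaves
\[
\nabla g=\Re\big(w+\tfrac13w^3,\ i(w-\tfrac13w^3),\ w^2\big).
\]
So $\nabla g$ has a bounded holomorphic extension to a strip. It takes its values
in a surface, the Lorentzian version of Enneper's surface. These values lie in no
plane. Indeed, $w$ covers a neighbourhood of $0$ in $\C$, and the three harmonic
polynomials above and the constant $1$ are linearly independent.

Now take $h(x):=-\frac12\Delta g(x)$. Then (Q) and (A) hold, $g$ is not
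degenerate, and $u(t,\cdot)=g$. At every time, the law of $Z_t$ is singular and
its covariance matrix is invertible. For $d=4$ the same construction applies to
the bounded function $\sin(x_4+g(x_1,x_2,x_3))$, whose gradient lies on a
three-dimensional cone. Both dimension bounds in (G2) are therefore optimal in
Theorems \ref{structure} and \ref{finite}.
\end{Example}

\begin{Remark}
The other restrictions in Theorem \ref{structure}(ii) are needed as well. By
\eqref{sack}, linear growth of $g$ cannot replace (Q)(i). Smoothness of $h$
cannot replace analyticity: if $0\ne g\in C^\infty_c$ and $h=-\frac12\Delta g$,
then $Z_t$ is random and has an atom. Finally, the noise in Remark \ref{drift}
has to be additive. Let $dX=\sigma(X)dW$ in $\R^2$, where $\sigma(x)$ is the
rotation of angle $x_1$, and take $g(x)=x_1$ and $h=0$. Then
$Z_t=(\cos X^1_t,-\sin X^1_t)$.
\end{Remark}

\section{The case of a generator independent of $x$}\label{s:homog}

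In this section $h$ does not depend on $x$. The linear relations satisfied by
$Z_t$ can then be read from $g$, and there are no exceptional times.

\subsection{Existence of a density for the components of $Z$}

\begin{Lemma}\label{linear}
Let $t<T$, $e\in\R^d$ and $c\in\R$. Then $\partial_eu(t,\cdot)\equiv c$ if and
only if $\partial_eg=c$.
\end{Lemma}

\begin{proof}
If $h$ depends on $y$, then $g$ and $u$ are bounded and either identity forces
$c=0$. In that case we may thus assume $c=0$. Then, in all cases,
$u^\tau:=u(\cdot,\cdot+\tau e)-c\tau$ is the solution associated with $h$ and
$g(\cdot+\tau e)-c\tau$. If $\partial_eg=c$, uniqueness gives $u^\tau=u$, so
$\partial_eu\equiv c$.

For the converse, put $w:=\partial_eu-c$. Subtract the equations for $u^\tau$ and
$u$, and divide by $\tau$. Since $w\in\mathcal W$, the quotients
$(u^\tau-u)/\tau$ converge to $w$ locally in $W^{1,2}_q$ as $\tau\to0$. We obtain
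\begin{equation}\label{ineq}
|\Lc w|\le C(|w|+|\nabla w|)\quad\text{a.e.\ on }[0,T']\times\R^d,
\ \text{ for each }T'<T.
\end{equation}
If $w(t,\cdot)\equiv0$, then $w\equiv0$ on $[t,T)\times\R^d$ by Theorem
\ref{uc}(i). The terminal condition in \eqref{pde} gives $\partial_eg=c$.
\end{proof}

The next result needs neither analyticity nor (G). It adapts to $e\cdot Z$ the
strategy used for $Y$ in \cite{BS}. Since $h$ is only locally Lipschitz, we
cannot differentiate the equation a second time, and we apply the doubling
property to $\partial_eu$ minus a constant.

\begin{Proposition}\label{marginal}
Let $h=h(s,z)$ and $g$ satisfy {\rm(Q)}, and let $t\in(0,T)$ and $e\in\R^d$. Then
$e\cdot Z_t$ has a density if and only if $\partial_eg$ is not a constant. In
particular, for $d=1$, $Z_t$ has a density if and only if $g$ is not a.e.\ equal
to an affine function.
\end{Proposition}

\begin{proof}
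Necessity follows from Lemma \ref{linear}. Assume that $\partial_eg$ is not a
constant. By Lemma \ref{subm}, it suffices to show that the set
$\{\nabla\partial_eu(t,\cdot)=0\}$ is null. Suppose instead that it has a density
point $x_0$, and let $w:=\partial_eu-\partial_eu(t,x_0)$. This function satisfies
\eqref{ineq}, and $w(t,\cdot)\not\equiv0$ by Lemma \ref{linear}.

Write $B_r:=B(x_0,r)$. The interior gradient estimate for \eqref{ineq} and
Theorem \ref{uc}(ii) give, for small $r$,
\[
\sup_{B_r}|\nabla w(t,\cdot)|
\le\frac Cr\Big(r^{-d-2}\int_t^{t+4r^2}\!\!\int_{B_{2r}}w^2\Big)^{1/2}
\le\frac Cr\sup_{B_r}|w(t,\cdot)|.
\]
Since $w(t,x_0)=0$, Morrey's inequality gives
\[
\frac1r\sup_{B_r}|w(t,\cdot)|
\le C\Big(\frac{\lambda(B_r\cap\{\nabla w(t,\cdot)\neq0\})}{\lambda(B_r)}\Big)^{\frac1{2d}}
\sup_{B_r}|\nabla w(t,\cdot)|.
\]
The ratio of measures tends to $0$ with $r$. So $w(t,\cdot)$ vanishes on $B_r$
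for small $r$, which contradicts Theorem \ref{uc}(ii).
\end{proof}

\subsection{Existence of a density for the vector $Z$}

\begin{Theorem}[Main theorem]\label{main}
Let {\rm(Q)} and {\rm(G)} hold, and let $t\in(0,T)$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $h=h(s,z)$, and $\Sc_t$ lies in a countable union of affine
hyperplanes;
\item[\rm(b)] $h=h(s,y,z)$, and $\Sc_t=\emptyset$.
\end{itemize}
Then the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] The law of $Z_t$ is absolutely continuous on $\R^d$.
\item[\rm(ii)] $\det D^2u(t,x)\ne0$ for almost every $x$.
\item[\rm(iii)] The function $g$ is not degenerate.
\end{itemize}
\end{Theorem}

\begin{proof}
Lemma \ref{subm} shows that (ii) implies (i). The converse holds because the
critical values of a $C^1$ map from $\R^d$ to $\R^d$ form a null set, and $W_t$
has a positive density. If $g$ is degenerate, then $Z_t$ lies in a hyperplane by
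Lemma \ref{linear}. So (i) implies (iii).

Assume (iii). In case (a), Proposition \ref{marginal} shows that the law of $Z_t$
charges no hyperplane. Hence it charges neither $\Sc_t$ nor any proper affine
subspace, and Theorem \ref{structure}(i) gives (i). In case (b), Lemma
\ref{linear} shows that the support of the law lies in no hyperplane, and Theorem
\ref{structure}(ii) gives (i).
\end{proof}

\begin{Remark}
The proof gives two further facts under (Q) and (G). If $h=h(s,z)$ is arbitrary
and $g$ is not degenerate, the singular part of the law of $Z_t$ is carried by
$\Sc_t$. In case (b), for any $g$, the law of $Z_t$ is absolutely continuous on
\[
\{p\in\R^d:\ e\cdot p=c\ \text{ whenever }\partial_eg=c\},
\]
a subspace which depends neither on $t$ nor on $h$.
\end{Remark}

\begin{Remark}
Two questions are left open. The generator in Example \ref{enneper} depends on
$x$, and we do not know whether (G) can be dropped from Theorem \ref{main}. Nor
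do we know whether that theorem holds, for $d\geq2$, for all smooth generators
$h(s,z)$. Note also that the one-dimensional criteria of \cite{MPR} allow some
non-analytic generators depending on $x$, which our theorems do not cover.
\end{Remark}

\section{Density estimates for the marginal laws of $Z$}\label{s:estimates}

Pointwise upper bounds such as those of \cite{AB,MPR} cannot hold in our setting.
Suppose that $\det D^2u(t,x_0)=0$. The image of $B(x_0,r)$ by $\nabla u(t,\cdot)$
has measure $o(r^d)$, and it contains $Z_t$ with probability at least $cr^d$. So
the density is unbounded. This happens in \eqref{digital}. It also happens for
$d=1$ and every bounded $g$, since a bounded function on $\R$ is neither strictly
convex nor strictly concave. An integral estimate does hold.

\begin{Theorem}\label{entropy}
Let {\rm(Q)} hold and let $t\in(0,T)$. Assume that $\Sc_t=\emptyset$ and that
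$Z_t$ has a density $\rho$ on $\R^d$. Then $\rho$ has compact support, and for
every $k\ge1$ there is $C_k$ such that
\[
\P(Z_t\in A)\le C_k\,|\log\lambda(A)|^{-k}
\]
for all Borel sets $A$ with $0<\lambda(A)\le\frac12$. Consequently
$\int\rho\,|\log\rho|^k\,d\lambda<\infty$ for all $k\geq1$.
\end{Theorem}

\begin{proof}
The map $v:=\nabla u(t,\cdot)$ is bounded, which gives the first assertion. Let
$J:=\det Dv$. It is not identically zero, by Sard's theorem. Apply Lemma
\ref{analytic} to the closure of $v(\R^d)$. We find that $Dv$ is Lipschitz, and
that there are $\delta,C_0$ such that $J$ extends holomorphically, with
$|J|\le C_0$, to the complex ball of radius $\delta$ around each real point. Put
$L:=\log(C_0/|J|)\ge0$.

\medskip\noindent\textbf{Step 1: Moments of $L(W_t)$.}
A non-negative superharmonic function $f$ on the disc of radius $\delta$
satisfies $\int_0^{\delta/2}f(s)^kds\le Cf(0)^k$. Indeed, this holds for positive
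harmonic functions by Harnack's inequality. It holds for Green's functions,
uniformly in the pole, by Harnack's inequality and the integrability of powers of
the logarithm. The Riesz decomposition and Minkowski's inequality give the
general case.

Apply this to $L$ on the complexification of each real line through $x$, and
integrate in polar coordinates:
\[
\int_{B(x,\delta/2)}L^k\,d\lambda\le C\,L(x)^k,\qquad x\in\R^d.
\]
Let $I(x):=\int_{B(x,\delta/8)}L^kd\lambda$, which is finite if $J(x)\neq0$.
Averaging the last inequality over centres in $B(x,\delta/8)$ gives
$I(x')\le CI(x)$ for $|x-x'|\le\delta/4$. Hence $I(x)\le Ce^{C|x|}$, and so
$\E[L(W_t)^k]<\infty$.

\medskip\noindent\textbf{Step 2: Covering.}
Let $0<\eta<1$. If $|J(x)|\ge C_0\eta$, then $\|Dv(x)^{-1}\|\le C/\eta$, and $v$
is injective on $B(x,c\eta)$. The set $\{|x|\le1/\eta,\ |J|\ge C_0\eta\}$ is
covered by $C\eta^{-2d}$ such balls. Changing variables on each of them gives
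\[
\P(Z_t\in A)\le\P(|W_t|>1/\eta)+\P\big(L(W_t)>\log(1/\eta)\big)
+C\eta^{-2d-1}\lambda(A).
\]
The choice $\eta=\lambda(A)^{1/(2d+2)}$ and Step 1 prove the estimate.

Finally, $\lambda(\{\rho>e^s\})\le e^{-s}$. So $\P(\log\rho(Z_t)>s)\le C_ks^{-k}$
for all $s\ge1$ and all $k$. The set $\{\rho\le1\}$ contributes a finite amount
to the integral because $\rho$ has compact support.
\end{proof}

\section{Table of assumptions and results}

Assumption (Q) is made in every line. Assumption (G) asks for countably many
profiles at infinity, or low dimension, or a linear or entropic generator.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{3.7cm}|p{5.9cm}|l|}
\hline
Generator & Assumptions & Conclusion & Reference\\\hline
$h(t,z)$ & none & $e\cdot Z_t$ has a density iff $\partial_eg$ is not constant
& Prop.\ \ref{marginal}\\\hline
$h(t,z)$ & (G), $\Sc_t$ in countably many hyperplanes
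& $Z_t$ has a density iff $g$ is not degenerate & Th.\ \ref{main}\\\hline
$h(t,y,z)$ & (G), $\Sc_t=\emptyset$
& $Z_t$ has a density iff $g$ is not degenerate & Th.\ \ref{main}\\\hline
$h(t,x,y,z)$ & (G), $\Sc_t=\emptyset$
& $Z_t$ has a density on its affine hull & Th.\ \ref{structure}\\\hline
$h(t,x,y,z)$ & (G), (A), $g$ not degenerate
& $Z_t$ has a density at all but finitely many times & Th.\ \ref{finite}\\\hline
$h(t,x,y,z)$ & $\Sc_t=\emptyset$
& a density of $Z_t$ has finite entropy & Th.\ \ref{entropy}\\\hline
\end{tabular}
\end{center}

\end{document}
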